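# Multi-Central Quaternionic Projective Representations and Third Homology

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Adler asked whether a multi-central quaternionic projective representation must be central. Tao and Millard showed that it must, for a connected Lie group and a discrete complete set of states. We determine when the implication survives if continuous sets of states, or arbitrary groups, are admitted. In generator form it holds for a Lie algebra $\mathfrak g$ exactly when the natural map $H_3(\mathfrak g)\to\Lambda^3(\mathfrak g/[\mathfrak g,\mathfrak g])$ is onto. Otherwise the simply connected group has a strongly continuous counterexample, and the smallest such group has dimension four. For an arbitrary group, and phases which commute with one another, the same criterion holds with integral homology.

## I. MULTI-CENTRALITY AND CENTRALITY FOR QUATERNIONIC PROJECTIVE REPRESENTATIONS

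A quaternionic projective representation of a group $G$, in the sense of Adler,$^{1,2}$ is a family of unitary operators obeying
$$U_aU_b=U_{ab}\,\Omega(a,b),\tag{1}$$
with all the phases $\Omega(a,b)$ diagonal on one complete set of states. By a complete set we mean an identification of the Hilbert space with a space $L^2(X;\mathbb H)$, with scalars acting on the right. A diagonal operator is left multiplication by a quaternion-valued function on $X$. Counting measure on $X$ gives an orthonormal basis, while position or momentum eigenstates give continuous sets. The representation is *multi-central* if
$$[\Omega(a,b),U_a]=[\Omega(a,b),U_b]=0\quad\text{for all }a,b,\tag{2a}$$
and *central* if
$$[\Omega(a,b),U_c]=0\quad\text{for all }a,b,c.\tag{2b}$$
Under Eq. (2a), $\Omega(a,b)$ also commutes with $U_{ab}$, and so may be written on either side of it.

Ref. 2 expressed these conditions in terms of generators and asked whether the first implies the second, in general or for a restricted class of groups. Tao and Millard$^3$ proved that it does for continuous representations of connected Lie groups, as a corollary of their structure theorem (we rely on the account in Ref. 4). In that line of work the complete set is an orthonormal basis.$^5$ We shall see that the implication can fail for a continuous set of states, and also for finite groups. In both cases the obstruction is homological.

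For a real Lie algebra $\mathfrak g$, put $\mathfrak g'=[\mathfrak g,\mathfrak g]$ and $V=\mathfrak g/\mathfrak g'$, and let a bar denote the image in $V$. Define
$$\partial(x\wedge y\wedge z)=[x,y]\wedge z+[y,z]\wedge x+[z,x]\wedge y,\tag{3a}$$
$$Q(\mathfrak g)=\Lambda^3V/\tau(\ker\partial),\qquad \tau(x\wedge y\wedge z)=\bar x\wedge\bar y\wedge\bar z.\tag{3b}$$
Thus $Q(\mathfrak g)$ is the cokernel of $H_3(\mathfrak g)\to\Lambda^3V$. In finite dimension its dual is the kernel of the cup product $\Lambda^3H^1(\mathfrak g)\to H^3(\mathfrak g)$.

For a group $G$ with abelianization $G_{\rm ab}$, we use the free abelian groups on symbols $[a|b|c]$ and $[a|b]$, and define
$$\partial[a|b|c]=[b|c]-[ab|c]+[a|bc]-[a|b],\tag{4a}$$
$$Q(G)=\Lambda^3G_{\rm ab}/\tau(\ker\partial),\qquad \tau[a|b|c]=\bar a\wedge\bar b\wedge\bar c.\tag{4b}$$
This is the cokernel of $H_3(G,\mathbb Z)\to\Lambda^3G_{\rm ab}$. In both settings we call the elements of $\ker\partial$ cycles.

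Section II shows that multi-centrality implies centrality in generator form exactly when $Q(\mathfrak g)=0$. Section III constructs group representations when $Q(\mathfrak g)\ne0$. Section IV dispenses with generators and proves the corresponding criteria for commuting phases. Section V gives consequences and states what remains open.

## II. THE CRITERION IN GENERATOR FORM

A *generator system* for $\mathfrak g$ is a linear map $s$ from $\mathfrak g$ to a real Lie algebra. In applications the latter consists of anti-self-adjoint operators restricted to a common invariant dense domain. We write
$$I(x,y)=[s(x),s(y)]-s([x,y]),\qquad \Delta(x,y,z)=[s(x),I(y,z)].\tag{5}$$
In a basis these are the tensors $\tilde I$ and $\Delta$ of Ref. 2. Following Eqs. (25a–c) of that paper, the system is multi-central if $\Delta$ is totally antisymmetric, and central if $\Delta=0$. We assume multi-centrality. For the moment we assume neither that $\mathfrak g$ is finite dimensional nor that $I$ is diagonal.

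The Jacobi identity for $s(x),s(y),s(z)$ gives
$$3\Delta(x,y,z)=I([x,y],z)+I([y,z],x)+I([z,x],y),\tag{6}$$
which is Eq. (28a) of Ref. 2. In other words $3\Delta=I\circ\partial$, so $\Delta$ vanishes on cycles.

Put $F(wx;yz)=\Delta([w,x],y,z)$, which is antisymmetric within each pair. Commuting Eq. (6) with $s(w)$, we get
$$3[s(w),\Delta(x,y,z)]=F(yz;xw)+F(zx;yw)+F(xy;zw).\tag{7}$$
On the other hand, Eq. (5) and the Jacobi identity give
$$[I(w,x),I(y,z)]=[s(w),\Delta(x,y,z)]-[s(x),\Delta(w,y,z)]-F(wx;yz).\tag{8a}$$
Let $S(wx;yz)=F(wx;yz)+F(yz;wx)$, and abbreviate
$$S_1=S(wx;yz),\qquad S_2=S(wy;zx),\qquad S_3=S(wz;xy).$$
Substituting Eq. (7) twice into Eq. (8a) yields
$$3[I(w,x),I(y,z)]=-F(wx;yz)-2S_1-S_2-S_3.\tag{8b}$$

Exchanging the pairs $(w,x)$ and $(y,z)$ reverses the sign of the left side and fixes each $S_j$. Adding the exchanged equation to Eq. (8b) therefore gives $5S_1+2S_2+2S_3=0$. Cyclic permutation of $x,y,z$ permutes the $S_j$ cyclically. The three resulting equations sum to $9(S_1+S_2+S_3)=0$, and each then reads $3S_j=0$. We are left with the basic identity
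$$\Delta([w,x],y,z)=-3\,[I(w,x),I(y,z)].\tag{9}$$

Let $\mathfrak n$ be the span of the $I(x,y)$. By Eqs. (6) and (9), it is a Lie algebra which contains the values of $\Delta$ and is preserved by each $\mathrm{ad}\,s(u)$. Write $\rho(u)$ for the restriction of $\mathrm{ad}\,s(u)$ to $\mathfrak n$. As operators on $\mathfrak n$, Eqs. (9) and (5) say that
$$\rho([w,x])=-3\,\mathrm{ad}\,I(w,x),\qquad [\rho(u),\rho(v)]=\tfrac23\,\rho([u,v]).\tag{10}$$
Taking $v=[w,x]$, we find
$$\tfrac23\,\rho([u,[w,x]])=-3\,\mathrm{ad}\,\Delta(u,w,x).$$
The right side is invariant under cyclic permutation of $u,w,x$, while the cyclic sum of the left side is zero. Hence both sides vanish. (This last step is the classical argument for 2-Engel groups and rings.$^6$) With $\mathfrak g_3=[\mathfrak g,\mathfrak g']$, and using Eq. (9) once more, we conclude that
$$\Delta(\mathfrak g_3,\mathfrak g,\mathfrak g)=0,\qquad [\mathfrak n,[\mathfrak n,\mathfrak n]]=0.\tag{11}$$

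Suppose now that $Q(\mathfrak g)=0$. If $\dim V\le2$, then $\mathfrak g/\mathfrak g_3$ is spanned by the images of three elements $x,y,[x,y]$. By Eq. (11), $\Delta$ is determined by $\Delta([x,y],x,y)$, and this is zero by Eq. (9).

If $\dim V\ge3$, we claim that $\mathfrak g'=\mathfrak g_3$. Otherwise there is a linear form $\lambda$ on $\mathfrak g$ which vanishes on $\mathfrak g_3$ and has $\lambda([x_0,y_0])\neq0$ for some $x_0,y_0$. The expression $\lambda([x,y])$ depends only on $\bar x,\bar y$. Choose $z_0$ and a linear form $\mu$ on $V$ with $\mu(\bar x_0)=\mu(\bar y_0)=0$ and $\mu(\bar z_0)=1$. Then
$$(\lambda\wedge\mu)\big(\partial(x\wedge y\wedge z)\big)=\sum_{\rm cyclic}\lambda([x,y])\,\mu(\bar z)$$
defines a linear form on $\Lambda^3V$. It vanishes on the images of cycles and is nonzero at $\bar x_0\wedge\bar y_0\wedge\bar z_0$, contrary to $Q(\mathfrak g)=0$. This proves the claim. By Eq. (11), $\Delta$ now descends to $\Lambda^3V$, and by Eq. (6) it descends to $Q(\mathfrak g)$. Thus $\Delta=0$ in this case too.

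Conversely, let $t$ be a linear form on $Q(\mathfrak g)$, regarded as an alternating trilinear form on $V$. Since $t$ vanishes on cycles, there is an alternating bilinear form $\beta$ on $\mathfrak g$ with $\beta\circ\partial=3t$. Let $\mathfrak a=\mathbb R\oplus V^*$ be the space of affine functions on $V$, and let $x\in\mathfrak g$ act on it by differentiation along $\bar x$. Define $I(x,y)\in\mathfrak a$ and a bracket on $\mathfrak l=\mathfrak a\oplus\mathfrak g$ by
$$I(x,y)(v)=\beta(x,y)+t(v,\bar x,\bar y),\tag{12a}$$
$$[(f,x),(f',y)]=\big(x\cdot f'-y\cdot f+I(x,y),\ [x,y]\big).\tag{12b}$$
The Jacobi identity for this bracket amounts to $\sum_{\rm cyclic}x\cdot I(y,z)=I(\partial(x\wedge y\wedge z))$. Both sides equal the constant $3t(\bar x,\bar y,\bar z)$. Hence $s(x)=(0,x)$ is a multi-central system with $\Delta=t$.

Finally, let $\mathfrak g$ be arbitrary and suppose that the $I(x,y)$ are diagonal. Elements of $\mathfrak n$ are then functions with imaginary quaternion values. For imaginary quaternions $m,n$, the equation $[m,[m,n]]=0$ implies $[m,n]=0$, because $n\cdot(m\times(m\times n))=-|m\times n|^2$. Equation (11) therefore makes $\mathfrak n$ abelian. Equation (9) gives $F=0$, and Eq. (7) shows that $\Delta$ commutes with every generator. We have proved the following.

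**Theorem 1.** *Every multi-central generator system for a real Lie algebra $\mathfrak g$ is central if and only if $Q(\mathfrak g)=0$. For any $\mathfrak g$, in a multi-central system with diagonal $I$, the $I(x,y)$ commute with one another, and $\Delta$ is a linear map from $Q(\mathfrak g)$ to operators commuting with all the generators.*

In components, $F=0$ reads $\sum_C C_{[AB]C}\Delta_{[CDE]}=0$ for all $A,B,D,E$. The constraint obtained in Eq. (29) of Ref. 2 is the full contraction of this relation.

## III. MULTI-CENTRAL REPRESENTATIONS WHICH ARE NOT CENTRAL

We next integrate Eqs. (12a,b). Let $\mathfrak g$ be finite dimensional, and let $G$ and $L$ be the simply connected groups with Lie algebras $\mathfrak g$ and $\mathfrak l$. Then $G/[G,G]$ is the vector group $V$. An analytic normal subgroup of a simply connected Lie group is closed and simply connected, so the kernel of $L\to G$ is the vector group $\mathfrak a$. The group $G$ acts on it by $(a\cdot f)(v)=f(v+\bar a)$.

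The constant functions form a central subgroup $\mathbb R$ of $L$. Comparison of Lie algebras identifies $L/\mathbb R$ with $V^*\times G$ under the law
$$(p,a)(p',b)=\big(p+p'+\tfrac12t(\,\cdot\,,\bar a,\bar b),\ ab\big).\tag{13}$$
A principal $\mathbb R$-bundle is trivial, so $a\mapsto(0,a)$ lifts to a smooth map $\sigma:G\to L$. The curves $r\mapsto(0,\exp rx)$ are one-parameter subgroups for Eq. (13). Using a partition of unity, we may therefore arrange that $\sigma(\exp x)=\exp(0,x)$ for small $x$. We then have
$$\sigma(a)\sigma(b)=f_{a,b}\,\sigma(ab),\qquad f_{a,b}(v)=\omega(a,b)+\tfrac12t(v,\bar a,\bar b),\tag{14}$$
with $\omega$ a smooth real function.

Induce a representation $\pi$ of $L$ from the character $f\mapsto e^{if(0)}$ of $\mathfrak a$, and extend scalars to $\mathbb H$. On $L^2(G;\mathbb H)$, with right Haar measure, it acts by
$$(\pi(f\sigma(a))\psi)(g)=e^{if(\bar g)+i\omega(g,a)}\,\psi(ga).\tag{15a}$$
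The operators $U_a=\pi(\sigma(a))$ are unitary and strongly continuous in $a$. The operator $\Omega(a,b)=U_aU_bU_{ab}^{-1}$ is multiplication by $e^{if_{a,b}(\bar g)}$, and
$$U_c\,\Omega(a,b)\,U_c^{-1}=e^{\frac i2t(\bar c,\bar a,\bar b)}\,\Omega(a,b).\tag{15b}$$
The extra factor is $1$ when $c=a$ or $c=b$. This gives the following result.

**Theorem 2.** *Let $G$ be a simply connected Lie group and $t$ a nonzero linear form on $Q(\mathfrak g)$. Then $G$ has a strongly continuous quaternionic projective representation, with commuting phases, which is multi-central and not central. Its generators on $C_c^\infty(G;\mathbb H)$ have $\Delta=it$.*

The simplest instance can be checked directly. Let $\mathfrak g$ have basis $e_1,\dots,e_4$, with $[e_1,e_2]=e_4$ the only nonzero bracket. Its group is the Heisenberg group times $\mathbb R$. On $L^2(\mathbb R^3;\mathbb H)$, with coordinates $v_1,v_2,v_3$, take
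$$s_1=\partial_1+iv_2v_3,\qquad s_2=\partial_2-iv_1v_3,\qquad s_3=\partial_3,\qquad s_4=-3iv_3.\tag{16a}$$
Then $[s_1,s_2]=-2iv_3=s_4+iv_3$, and altogether
$$I_{23}=iv_1,\quad I_{31}=iv_2,\quad I_{12}=iv_3,\quad I_{43}=3i,\quad I_{14}=I_{24}=0.\tag{16b}$$
Hence $\Delta_{jkl}=i\epsilon_{jkl}$ for indices at most $3$, and $\Delta$ vanishes when any index is $4$.

In exponential coordinates $a=(\theta,\theta_4)$ and $b=(\theta',\theta_4')$, the product is $ab=(\theta+\theta',\ \theta_4+\theta_4'+\frac12(\theta\times\theta')_3)$. With $A=(v_2v_3,-v_1v_3,0)$, the group operators are
$$(U_a\psi)(v)=\exp\Big(i\int_0^1\big[\theta\cdot A(v+r\theta)-3\theta_4(v_3+r\theta_3)\big]dr\Big)\,\psi(v+\theta).\tag{17}$$
By Stokes' theorem, $\Omega(a,b)$ is a constant phase times multiplication by $\exp\big(\frac i2\,v\cdot(\theta\times\theta')\big)$. This is unchanged by translation along $\theta$ or $\theta'$, but not by a general translation.

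The first three generators in Eq. (16a) generate magnetic translations in the quadrupole field $(v_1,v_2,-2v_3)$. Position-dependent phases for magnetic translations are well known, as is the failure of associativity in the presence of magnetic charge.$^{7,8}$ The first three entries of Eq. (16b) form the field of a uniform magnetic charge density, which would violate the Jacobi identity for $\mathbb R^3$. Here the nonabelian bracket makes the corresponding 3-cocycle exact, and associativity is retained.

## IV. THE CRITERION FOR ARBITRARY GROUPS WITH COMMUTING PHASES

Let $G$ now be any group, with no continuity assumed. Let $U$ be multi-central, and suppose that the phases commute with one another. This holds whenever their values at each state lie in one complex subfield of $\mathbb H$.

Let $M$ be the abelian group generated by the phases, written additively. Associativity shows that conjugation by $U_a$ preserves $M$. We write this conjugation as $m\mapsto am$. It is an action of $G$, since $M$ is abelian and $U_e=\Omega(e,e)$. The associativity condition becomes
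$$a\,\Omega(b,c)+\Omega(a,bc)=\Omega(a,b)+\Omega(ab,c),\tag{18}$$
and multi-centrality says that $a$ and $b$ fix $\Omega(a,b)$. Define the successive commutators
$$D(a,b,c)=(a-1)\Omega(b,c),\qquad E(a,b,c,d)=(a-1)D(b,c,d).\tag{19a}$$
Centrality means $D=0$. We have $D(a,a,c)=0$, and Eq. (18) can be written
$$D(a,b,c)=\Omega(a,b)+\Omega(ab,c)-\Omega(a,bc)-\Omega(b,c).\tag{19b}$$
In particular $D$ vanishes on cycles.

We first find the symmetries of $D$. Put $m=\Omega(a,b)+\Omega(ab,c)$ and $m'=\Omega(b,c)+\Omega(a,bc)$. Then $am'=m$ and $D(a,b,c)=m-m'$. Multi-centrality shows that $ab$ fixes $m$ and that $bc$ fixes $m'$. It follows that $bm=m'$, and then that $cm'=m$. Writing $m-m'$ as $(1-b)m$ and as $(1-c^{-1})m$, we get
$$D(a,b,c)=-D(b,ab,c)=-D(c^{-1},a,b).\tag{20}$$

The definition of $D$ gives
$$D(aa',b,c)=D(a,b,c)+aD(a',b,c).\tag{21a}$$
Two applications of Eq. (20) give $D(a,b,c)=D(b^{-1},c^{-1},a)$, so Eq. (21a) also implies
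$$D(a,bb',c)=D(a,b',c)+b'^{-1}D(a,b,c).\tag{21b}$$
From Eqs. (20) and (21a,b) we obtain
$$0=D(ab,ab,c)=D(a,ab,c)+aD(b,ab,c)=(1-a)D(a,b,c).$$
Thus each value of $D$ is fixed by its first argument, and hence $D(a^{-1},b,c)=-D(a,b,c)$. Equations (20) and (21b) now give
$$D(a,b,c)=-b^{-1}D(b,a,c)=-D(b,a,c),\qquad D(a,b,c)=D(c,a,b).$$
So $D$ is totally antisymmetric, vanishes when two arguments agree, and is fixed by each of its arguments.

We turn to $E$. Equation (21a) reads
$$D(ab,c,d)=D(a,c,d)+D(b,c,d)+E(a,b,c,d).\tag{22}$$
Equation (21b) and antisymmetry give the same formula with last term $E(b^{-1},a,c,d)$. Using this equality twice,
$$E(a,b,c,d)=E(b^{-1},a,c,d)=E(a^{-1},b^{-1},c,d)=a^{-1}E(a,b,c,d).$$
Each value of $E$ is therefore fixed by its first argument, so $E(b^{-1},a,c,d)=-E(b,a,c,d)$. Thus $E$ is also totally antisymmetric, and it vanishes when two arguments agree.

Apply $d-1$ to Eq. (19b) and expand by Eq. (22). The terms in $D$ cancel, leaving
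$$E(d,a,b,c)=E(a,b,c,d)-E(b,c,d,a).$$
Since a cyclic permutation of four arguments is odd, this says that
$$3E=0.\tag{23}$$

By antisymmetry, the rule of Eq. (21a) holds in each argument of $D$. Expanding $D(aa',bb',c)$ in the two possible orders gives $(ab-ba)D(a',b',c)=0$. Consequently
$$(a-1)E(b,c,d,g)=(a-1)(b-1)D(c,d,g)$$
is symmetric in $a,b$ and antisymmetric in $b,c$. It therefore equals its own negative, and by Eq. (23) it is zero. So the values of $E$ are fixed by $G$, and $E$ is additive in each argument.

Let $M_1$ and $M_2$ be the subgroups generated by the values of $D$ and of $E$. Equation (22) shows that $M_2\subset M_1$, and that $D$ is additive in each argument modulo $M_2$. Since $D$ is alternating and vanishes on cycles, it induces a surjection $Q(G)\to M_1/M_2$. If $Q(G)=0$, then $M_1=M_2$ is fixed by $G$. This forces $E=0$, so $M_1=M_2=0$ and the representation is central.

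Conversely, let $T:Q(G)\to\mathbb R/2\pi\mathbb Z$ be a character, regarded as a function of three group elements. It vanishes on cycles, so it defines a homomorphism on the image of $\partial$. This extends to all 2-chains because $\mathbb R/2\pi\mathbb Z$ is divisible. There is thus a function $\omega$ with
$$T(a,b,c)=\omega(a,b)+\omega(ab,c)-\omega(a,bc)-\omega(b,c).$$
On $\ell^2(G;\mathbb H)$ define
$$(U_a\psi)(g)=e^{i\omega(g,a)}\psi(ga).\tag{24}$$
Then $\Omega(a,b)=U_aU_bU_{ab}^{-1}$ is multiplication by $e^{i\omega(a,b)+iT(g,a,b)}$, and
$$U_c\,\Omega(a,b)\,U_c^{-1}=e^{iT(c,a,b)}\,\Omega(a,b).\tag{25}$$
This representation is multi-central, and it is central only if $T=0$. A nonzero abelian group has a nonzero character, so we arrive at our third result.

**Theorem 3.** *For any group $G$, every multi-central quaternionic projective representation with commuting phases is central if and only if $Q(G)=0$. In any such representation, $E$ is alternating and additive, has exponent dividing $3$, and commutes with every $U_a$. Modulo the values of $E$, the commutator $D$ factors through $Q(G)$. Every character of $Q(G)$ occurs as in Eq. (25).*

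These identities also let us replace generators by continuity. Let $G$ be a simply connected Lie group, and let $U$ be strongly continuous and multi-central, with commuting phases, on a separable Hilbert space. Since $G$ is generated by cubes, Eq. (23) gives $E=0$. Then $D$ is a continuous alternating function on $V^3$, additive in each argument. Rational scalars can be moved between its arguments, and by continuity so can real ones. Hence $D$ comes from a continuous unitary representation of the vector group $\Lambda^3V$.

Regard the Hilbert space as complex. The phases generate an abelian von Neumann algebra $L^\infty(Y)$. By Stone's theorem, $D(a,b,c)$ is the function $e^{it_\eta(\bar a,\bar b,\bar c)}$ of $\eta\in Y$, with $t_\eta\in\Lambda^3V^*$. Being continuous in measure, $\Omega$ has a jointly measurable version $e^{i\omega_\eta(a,b)}$. By Fubini's theorem, for almost every $\eta$, Eq. (19b) holds at $\eta$ for almost all $a,b,c$. Fix such an $\eta$.

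We use two standard facts about second countable locally compact groups and modules. First, Borel cohomology is unchanged when cochains which agree almost everywhere are identified.$^9$ We may therefore replace $\omega_\eta$ by a Borel function for which Eq. (19b) holds everywhere. Then $\omega_\eta(a,b)+t_\eta(\,\cdot\,,\bar a,\bar b)$ is a Borel 2-cocycle with values in $\mathfrak a/2\pi\mathbb Z$.

Second, the extension defined by a Borel 2-cocycle is a locally compact group with the product Borel structure.$^{10}$ Ours is an extension of one Lie group by another, and so is a Lie group. Its quotient by the circle of constants is the group of Eq. (13) with $t=2t_\eta$, because a Borel isomorphism of Lie groups is smooth. Lifting $x\mapsto(0,x)$ to its Lie algebra gives a generator system with $\Delta=2t_\eta$. By Eq. (6), $t_\eta$ factors through $Q(\mathfrak g)$. If $Q(\mathfrak g)=0$, it follows that $D=0$. Together with Theorem 2, this proves our last result.

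**Theorem 4.** *Let $G$ be a simply connected Lie group. Every strongly continuous multi-central representation of $G$ with commuting phases, on a separable Hilbert space, is central if and only if $Q(\mathfrak g)=0$.*

Pulling back to the universal cover shows that $Q(\mathfrak g)=0$ is sufficient for every connected Lie group.

## V. LIE, DISCRETE, AND NONCOMMUTING CASES

We conclude by applying the criteria and examining their hypotheses.

(1) *Lie algebras.* Clearly $Q(\mathfrak g)=0$ when $\dim V\le2$. This covers the semisimple algebras singled out in Ref. 2, as well as the Poincaré and Galilei algebras. It also vanishes for reductive algebras, since the third exterior power of the center consists of cycles and maps onto $\Lambda^3V$. These cases include every algebra of dimension at most three, so the example of Eq. (16a) has the least possible dimension.

We saw in Sec. II that $Q(\mathfrak g)=0$ and $\dim V\ge3$ force $\mathfrak g'=\mathfrak g_3$. Hence *for a nilpotent Lie algebra, multi-centrality implies centrality exactly when the algebra is abelian or is generated by two elements.* In particular, the implication fails for every Heisenberg algebra of dimension five or more.

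(2) *Discrete sets of states.* Theorem 1 explains why our Lie group examples do not conflict with Ref. 3. Suppose that the complete set is an orthonormal basis contained in the domain of the generators. At a basis state $|f\rangle$, let $m$ and $\delta$ be the values of $I(y,z)$ and $\Delta(x,y,z)$, and put $\gamma=\langle f|s(x)|f\rangle$. Then $\delta=[\gamma,m]$. Since $\mathfrak n$ is abelian, $[m,[m,\gamma]]=0$, and so $\delta=0$. This recovers the generator form of the Tao–Millard corollary.

(3) *Abstract groups.* If $G_{\rm ab}$ is generated by two elements, then $Q(G)=0$. For a free group $H_3$ vanishes, so $Q(G)\neq0$ as soon as the rank is at least three.

Suppose that $G$ maps onto $(\mathbb Z/p)^3$ with $p=2$ or $3$, and let $x_1,x_2,x_3$ be the coordinate homomorphisms. The determinant of these coordinates is a nonzero form on $\Lambda^3G_{\rm ab}$. As a 3-cocycle it has class $6\,x_1\cup x_2\cup x_3=0$, so it vanishes on cycles and $Q(G)\ne0$.

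If $G$ is abelian, the antisymmetrization of $[a|b|c]$ is a cycle with image $6\,a\wedge b\wedge c$. Then $Q(G)$ is a quotient of $\Lambda^3(G/2G)\oplus\Lambda^3(G/3G)$. Hence *for an abelian group and commuting phases, multi-centrality implies centrality exactly when the group has neither $(\mathbb Z/2)^3$ nor $(\mathbb Z/3)^3$ as a quotient.* Thus the implication holds for $\mathbb R^3$ but fails for $\mathbb Z^3$, and it fails for $(\mathbb Z/2)^3$ on an eight-dimensional space. Alternating forms of exponent six arise in a similar way as associators of Moufang loops of class two.$^{11}$

(4) *The second commutator.* The term $E$ in Theorem 3 can be nonzero. Let $\Lambda$ be the exterior algebra on $e_1,\dots,e_4$ over $\mathbb Z/3$. Map the free group $G$ on $a_1,\dots,a_4$ to its units by $a_j\mapsto1+e_j$, and write the image of $a$ as $1+v_a+B_a+\cdots$, ordered by degree. Then $v_{ab}=v_a+v_b$ and $B_{ab}=B_a+B_b+v_av_b$.

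Let $G$ act on $M=\Lambda^2\oplus\Lambda^3\oplus\Lambda^4$ by left multiplication, and consider
$$\Omega_0(b,c)=v_bv_c+v_bB_c-B_bv_c .$$
Modulo $\Lambda^4$, the two sides of Eq. (19b) are $v_av_bv_c$ and $-2v_av_bv_c$, which agree. So $\Omega_0$ is a cocycle in $M/\Lambda^4$. Since $G$ is free, it is a coboundary, and it lifts to a cocycle $\Omega$ in $M$. As $\Lambda^4$ is fixed by $G$,
$$D(a,b,c)=v_av_bv_c+B_av_bv_c+B_bv_cv_a+B_cv_av_b .$$
This vanishes for $a=b$ and for $a=c$, while $E(a_1,a_2,a_3,a_4)=e_1e_2e_3e_4$. Choose a character $\chi$ of $M$ which is nonzero on this element, and use $\omega=\chi\circ\Omega$ in Eq. (24). The phases are multiplication by $e^{i\chi(g\Omega(a,b))}$, so the representation is multi-central with $E\ne0$.

(5) *Noncommuting phases.* In generator form, commutativity of the phases was a conclusion. In Theorem 3 it is a hypothesis, and it cannot be dropped. Take $G=\mathbb Z/4\times\mathbb Z/2$, for which $Q(G)=0$, and let $K$ be its Klein four-subgroup. On the one-dimensional space $\mathbb H$, let $U$ take the values $1,i,j,k$ on $K$, with $U_e=1$, and the value $1$ elsewhere.

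If $a,b\in K$, then $\Omega(a,b)=\pm1$. Otherwise at least two of $U_a,U_b,U_{ab}$ equal $1$. In either case Eq. (2a) holds. But $\Omega(a,b)=U_a$ for $a\in K$ and $b\notin K$, so Eq. (2b) fails.

We have not found the criterion for abstract groups with noncommuting phases. Nor have we determined whether strong continuity alone forces the phases of a multi-central representation of a connected Lie group to commute. If it does, Theorem 4 holds without that hypothesis.
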